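\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\QInt}{\mathbf{QInt}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Old}{\mathit{Old}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Link}{\mathit{Link}}
\newcommand{\nx}{{\bigcirc}}
\DeclareMathOperator{\pt}{pt}

\begin{document}

\title{Superintuitionistic predicate logics with two individual variables:\\
the four maximal undecidable cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

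\begin{abstract}
Let $\Q L$ be the least predicate extension of a superintuitionistic propositional logic~$L$. We prove that there are exactly four maximal logics $L$ for which the two-variable fragment of $\Q L$ is undecidable, and that the same four are maximal for the monadic fragment. Three of them are the pretabular logics, including Dummett's logic $\mathbf{LC}$. The fourth is seven-valued. Its predicate extension is $\Sigma^0_1$-complete even for positive formulas with two variables and a single unary predicate letter. If $L$ is contained in none of the four, then both fragments of $\Q L$ are decidable, whether or not $\Q L$ is Kripke complete. In particular, intuitionistic predicate logic with the axiom `there are at most $k$ truth values' is decidable with two variables if, and only if, $k\leqslant 6$. Undecidability is obtained by letting the propositional axioms close a grid, and decidability by unravelling a canonical functor model into one of bounded treewidth.
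\end{abstract}

\section{Introduction}

This paper deals with the following question: which propositional axioms, added to the intuitionistic predicate logic $\QInt$, make its two-variable fragment or its monadic fragment decidable? We write $\Q L$ for the result of adding a propositional logic $L$ to $\QInt$.

The law of the excluded middle suffices, since both fragments of classical logic are decidable~\cite{BGG}. Both fragments of $\QInt$ are undecidable~\cite{MMO,KKZ}. Two variables and one unary letter already give undecidability for all logics between $\QInt$ and $\mathbf{QKC}$~\cite{RS19}, and for infinitely many others~\cite{Rinsep}. Linear frames required different methods. Baaz, Ciabattoni and Ferm\"uller~\cite{BCF} proved undecidability results for monadic G\"odel logics. Rybakov~\cite{Rlin}, answering a question from~\cite{CMRT}, proved that $\mathbf{QLC}$ is undecidable with two variables. As $\mathbf{QLC}$ is a strong logic, one wants to know how much closer to classical logic undecidability can occur.

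All these proofs use frames of unbounded size. The logic of a single finite frame has a decidable monadic fragment, and the absence of a bound on the number of accessible worlds has been singled out as a precondition for the usual method of proving undecidability~\cite{RS23}. This suggests that $\Q L$ has decidable fragments exactly when $L$ is tabular, i.e., finite-valued. However, $\Q L$ is usually Kripke incomplete~\cite{Ghi}, so results about finite frames do not apply to it.

We show that the suggested answer is false, and find the correction. Let
\begin{itemize}
\item $L_1=\mathbf{LC}$ be the logic of finite chains;
\item $L_2$ be the logic of finite forks (a root below an antichain);
\item $L_3$ be the logic of finite forks with a greatest point added;
\item $L_4$ be the logic of the \emph{kite} $\K_5$, the four-element Boolean lattice with a new greatest point added.
\end{itemize}
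By Maksimova's theorem~\cite{Mak}, $L_1$, $L_2$, $L_3$ are the maximal non-tabular logics, and every non-tabular logic is contained in one of them. The logic $L_4$ is tabular: the kite has seven upward closed sets.

Our main result, Theorem~\ref{th:main}, says that \emph{$L_1,\dots,L_4$ are exactly the maximal logics $L$ for which $\Q L$ is undecidable with two variables, and likewise with monadic letters; if $L$ is contained in none of them, then both fragments of $\Q L$ are decidable.}

The non-tabular case (Section~\ref{sec:nontab}) follows by known methods and is included for completeness. The new parts are the undecidability of $\Q L_4$ (Sections~\ref{sec:kite} and~\ref{sec:one}) and the decidability theorem (Sections~\ref{sec:prelim}--\ref{sec:two}). The latter includes a reduction of the two-variable fragment of $\Q L$ to its monadic fragment that works for every~$L$.

\section{Syntax and semantics}

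The language has countably many individual variables, countably many predicate letters of each arity, and the symbols $\bot,\wedge,\vee,\to,\forall,\exists$. It has no equality and no function symbols. A formula is \emph{monadic} if its letters have arity at most one, and \emph{positive} if it does not contain~$\bot$.

Throughout, $L$ is a consistent superintuitionistic propositional logic. An \emph{instance} of $L$ is obtained from a formula of $L$ by replacing proposition letters with predicate formulas. The logic $\Q L$ consists of the formulas derivable in $\QInt$ from the universal closures of the instances of~$L$. Replacing a nullary letter with $\forall x\,P(x)$, where $P$ is new, does not affect derivability in $\Q L$.

A \emph{frame} is a preordered set. It validates the same propositional formulas as its \emph{skeleton}, the associated partial order. An \emph{$L$-frame} is a frame validating~$L$. Finite frames are assumed to be partial orders. The logic $L$ is \emph{tabular} if it is the logic of a finite frame. The \emph{depth} of a point $u$ of a finite frame is the greatest number of points in an ascending chain starting at~$u$. A \emph{p-morphism} is a monotone map $\pi$ such that $\pi(u)\leqslant v$ implies $v=\pi(u')$ for some $u'\geqslant u$. Such maps do not increase depth, and surjective ones preserve validity.

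We use Ghilardi's functor semantics~\cite{Ghi} in the following form. A \emph{functor model} has a set of worlds, a non-empty domain $D_c$ for each world $c$, and, for all worlds $c$ and $d$, a set of maps $D_c\to D_d$ called \emph{arrows} $c\to d$. Identities are arrows, and arrows are closed under composition. At each world, predicate letters are interpreted by relations, and arrows preserve these relations. If $\alpha$ is a sentence with parameters from $D_c$, then $f\alpha$ is obtained by applying $f$ to the parameters. Atoms, $\bot$, $\wedge$, $\vee$ and $\exists$ are evaluated locally, and
\[
\begin{array}{lcl}
c\models\alpha\to\beta &\leftrightharpoons& d\models f\alpha \text{ implies } d\models f\beta, \text{ for every arrow } f\colon c\to d;\\
c\models\forall x\,\alpha(x) &\leftrightharpoons& d\models (f\alpha)(b), \text{ for every arrow } f\colon c\to d \text{ and every } b\in D_d.
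\end{array}
\]
Arrows preserve truth, and $\QInt$ is true in every functor model. Kripke models with expanding domains are the special case in which the arrows are the inclusions $D_w\subseteq D_v$ for $w\leqslant v$. Letters not mentioned in the description of a model are interpreted as empty.

Let $A(c)$ be the set of arrows with source $c$, where $f\leqslant g$ means that $g=hf$ for some arrow~$h$. We call a functor model an \emph{$L$-model} if every $A(c)$ is an $L$-frame.

\begin{lemma}\label{lem:sound}
$\Q L$ is true in every $L$-model.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be sentences with parameters from $D_c$. Make $p_i$ true at a point $f\colon c\to d$ of $A(c)$ when $d\models f\alpha_i$. By induction, a formula $\psi(\bar p)$ is true at $f$ if, and only if, $d\models f\psi(\bar\alpha)$. Hence all instances of $L$ are true at~$c$.
\end{proof}

Fix a set of predicate letters. A \emph{prime theory} over a set $X$ is a set of sentences in these letters, with parameters from $X$, that is closed under derivability in $\Q L$, does not contain $\bot$, and contains a disjunct of each of its disjunctions. It is \emph{saturated} if, in addition, $X\neq\varnothing$ and each of its existential sentences has a witness in~$X$. We use the Henkin lemma (see~\cite{GShS}): if no finite disjunction of members of $\Delta$ is derivable from $\Gamma$, then some saturated theory, over a possibly larger set of parameters, includes $\Gamma$ and is disjoint from~$\Delta$. It yields the \emph{canonical Kripke model}, whose worlds are saturated theories and in which truth is membership. This model refutes every non-theorem of $\Q L$ in the given letters.

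For a prime theory $\Gamma$ over $X$, let $F(\Gamma)$ be the set of prime theories over the same $X$ that include $\Gamma$, ordered by inclusion. Put
\[
\mathit{val}_k \;=\; \bigvee_{0\leqslant i<j\leqslant k}(p_i\leftrightarrow p_j).
\]
Every tabular logic contains $\mathit{val}_N$ for some $N$.

\begin{lemma}\label{lem:finite}
Let $\mathit{val}_N\in L$ and let $\Gamma$ be a prime theory. The Lindenbaum algebra of sentences modulo $\Gamma$ has at most $N$ elements, and $F(\Gamma)$ is a rooted $L$-frame with at most $N$ points.
\end{lemma}

\begin{proof}
Since $\Gamma$ is prime, two of any $N+1$ sentences are equivalent modulo~$\Gamma$. The algebra validates $L$. Being finite, it is isomorphic to the algebra of upward closed sets of its poset of prime filters, which is $F(\Gamma)$.
\end{proof}

\section{Tiling problem}

Let $T$ be a non-empty finite set of tile types, i.e., unit squares with colored edges. We abbreviate the vectors $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ to $00$, $10$, $01$, $11$. Write $t\lhd_{10}t'$ if the right color of $t$ is the left color of $t'$, and $t\lhd_{01}t'$ if the top color of $t$ is the bottom color of~$t'$. A \emph{$T$-tiling} is a map $\mathit{til}\colon\N^2\to T$ such that $\mathit{til}(c)\lhd_s\mathit{til}(c+s)$ for all $c\in\N^2$ and $s\in\{10,01\}$. It is \emph{periodic} if it has a horizontal and a vertical period.

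The existence of a $T$-tiling is a $\Pi^0_1$-complete problem~\cite{Berger}. The sets $T$ with no tiling are recursively inseparable from those with a periodic tiling~\cite{GK}; see also~\cite[Section~3.1]{BGG}.

\section{Non-tabular logics}\label{sec:nontab}

We combine two known devices: describing a grid by four equivalence relations (see~\cite{GO}), and simulating an equivalence relation by $B(x)\leftrightarrow B(y)$ (see~\cite{BCF}).

Take binary letters $E_e$ and unary letters $U_{t,e}$, for $e\in\mathbb{Z}_2^2$ and $t\in T$, and put $U_e=\bigvee_tU_{t,e}$. Let $\theta_T$ be the classical two-variable sentence saying that each element satisfies exactly one $U_{t,e}$ and that, for all $e$ and $\{s,s'\}=\{10,01\}$,
\begin{align}
&\forall x\,\bigl(U_e(x)\to\exists y\,(U_{e+s}(y)\wedge E_e(x,y))\bigr);\notag\\
&\forall x\forall y\,\bigl(U_e(x)\wedge U_{e+s}(y)\to(E_e(x,y)\leftrightarrow E_{e+s'}(x,y))\bigr);\label{eq:blocks}\\
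&\forall x\forall y\,\neg\bigl(U_{t,e}(x)\wedge U_{t',e+s}(y)\wedge E_e(x,y)\bigr),\quad\text{unless } t\lhd_st'.\notag
\end{align}
Consider only models of $\theta_T$ in which every $E_e$ is an equivalence relation.

Any such model gives a tiling. Call $b$ an $s$-neighbor of $a$ if $U_e(a)$, $U_{e+s}(b)$ and $E_e(a,b)$ hold for some~$e$. Let $U_e(a)$ hold, let $b$ be a $10$-neighbor of $a$, and let $a'$ and $b'$ be $01$-neighbors of $a$ and $b$, respectively. By~\eqref{eq:blocks}, $E_e(b,b')$, so $E_e(a',b')$. By~\eqref{eq:blocks} again, $b'$ is a $10$-neighbor of~$a'$. Thus a tiling can be read off row by row.

Conversely, a periodic tiling gives a finite model. Tile a torus of even side, let $U_e$ consist of the cells congruent to $e$ modulo~$2$, and let the classes of $E_e$ be the $2\times2$ blocks whose lower left cell is in~$U_e$.

\begin{proposition}\label{prop:nontab}
If $L$ is not tabular, then the positive monadic two-variable fragment of $\Q L$ is undecidable.
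\end{proposition}

\begin{proof}
Write $\theta_T$ using $\bot,\wedge,\to,\forall$ only. Let $q$ be a proposition letter. Obtain $\theta_T^q$ by replacing $\bot$ with $q$ and each atom $\alpha$ with $(\alpha\to q)\to q$, and then substituting $B_e(x)\leftrightarrow B_e(y)$ for $E_e(x,y)$.

If there is no $T$-tiling, then $\theta_T$ classically contradicts the axioms of equivalence. The negative translation of a classical theorem is a theorem of minimal logic, and the translations of these axioms become provable after our substitution. Hence $\theta^q_T\to q\in\QInt$.

If there is a periodic tiling, take a finite model of $\theta_T$. By Maksimova's theorem, some finite rooted $L$-frame has at least as many points as this model. Use the model as a constant domain, with the same interpretation of $U_{t,e}$ at all worlds. Choose upward closed truth sets for the atoms $B_e(a)$ so that $B_e(a)$ and $B_e(b)$ get the same set exactly when $E_e(a,b)$. Make $q$ false at the root only. All translated formulas are true at the other worlds, so at the root they are evaluated classically. Thus $\theta^q_T\to q\notin\Q L$. The claim follows by inseparability.
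\end{proof}

\section{Undecidability with finitely many truth values}\label{sec:kite}

For $n\geqslant5$, put $m=n-4$, and let $\K_n$ be the four-element Boolean lattice with a chain of $m$ new points added on top. In this section, we assume that
\begin{equation}\label{eq:hyp}
\begin{array}{l}
L\text{ is tabular, }\K_n\text{ is an $L$-frame, and}\\
\text{every finite rooted $L$-frame that is not a chain has at most $n$ points.}
\end{array}
\end{equation}
The logic $L_4$ satisfies this with $n=5$, since its finite rooted frames are p-morphic images of generated subframes of the kite.

The idea is as follows. Each cell of the grid is a world with a `fresh' individual, which records one step to the right and one step up. This individual uses all the truth values that $L$ allows. Consequently, no formula about it can distinguish the two routes to the diagonal neighbor, and the grid closes.

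Take unary letters $R,U,X_1,\dots,X_{m+1}$, and $P_t$ for $t\in T$. Let $x\approx y$ be the conjunction of $S(x)\leftrightarrow S(y)$ over all these letters~$S$. Put $X_0(x)=R(x)\wedge U(x)$ and
\[
\Old(x)=(R(x)\to U(x))\vee(U(x)\to R(x))\vee\bigvee_{i=0}^m(X_i(x)\to X_{i+1}(x)).
\]
Let $\mathit{Grid}$ be the conjunction of the following formulas:
\[
\begin{array}{rcl}
\mathit{Chain}&=&\forall x\,\bigwedge_{i=0}^m(X_{i+1}(x)\to X_i(x));\smallskip\\
\mathit{Unique}&=&\forall x\forall y\,(\Old(x)\vee\Old(y)\vee x\approx y);\smallskip\\
\mathit{Move}_{10}&=&\forall x\,\bigl(R(x)\to\exists y\,((\Old(y)\to U(x))\wedge(X_1(x)\to R(y)))\bigr);\smallskip\\
\mathit{Move}_{01}&=&\forall x\,\bigl(U(x)\to\exists y\,((\Old(y)\to R(x))\wedge(X_1(x)\to U(y)))\bigr);\smallskip\\
\mathit{Move}_{11}&=&\forall x\,\bigl(X_0(x)\to\exists y\,(\Old(y)\to X_1(x))\bigr).
\end{array}
\]
Let $(\In_s,\Out_s)$ be $(R,U)$ for $s=10$, $(U,R)$ for $s=01$, and $(X_0,X_1)$ for $s=11$. For a formula $\alpha(x)$, put
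\[
\nx_s\alpha(x)\;=\;\In_s(x)\to\Out_s(x)\vee\exists y\,\bigl((\Old(y)\to\Out_s(x))\wedge\alpha(y)\bigr).
\]
Here and below, $\alpha(y)$ is obtained by interchanging $x$ and $y$, so no third variable is introduced.

Number the tile types $1,\dots,|T|$ and put $\ell=3|T|$. Tiles will be placed at distance $\ell$ from each other; the gaps are needed only in Section~\ref{sec:one}. Let $\mathit{Tiling}_T$ be the conjunction of the formulas
\[
\begin{array}{ll}
\forall x\,(P_t(x)\wedge P_{t'}(x)\to\Old(x)),&\text{for }t\neq t';\smallskip\\
\forall x\,\bigl(P_t(x)\to\Old(x)\vee\bigvee\{\nx_s^{\ell}P_{t'}(x):t\lhd_st'\}\bigr),&\text{for }t\in T,\ s\in\{10,01\},
\end{array}
\]
where an empty disjunction is omitted. Finally, let
\[
\varphi_T\;=\;\mathit{Grid}\wedge\mathit{Tiling}_T\to\forall x\,\Bigl(\bigvee_{t\in T}P_t(x)\to\Old(x)\Bigr).
\]

\begin{lemma}\label{lem:model}
If there is a $T$-tiling, then $\varphi_T\notin\Q L$.
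\end{lemma}

\begin{proof}
We define a functor model $\M$. Its worlds are the \emph{cells} $c\in\N^2$ and, if $m>1$, further worlds $z_2,\dots,z_m$. An arbitrary set of cells is declared \emph{marked}; marks will be used in Section~\ref{sec:one}. The domain of a cell is $\{00,10,01,11,\dagger\}$, with one more element $\star$ if the cell is marked. The domain of $z_j$ is $\{\dagger\}$. The arrows are the identities and the following maps.
\begin{itemize}
\item For $s\in\{10,01,11\}$, the \emph{shift} $c\to c+s$ sends $a\in\{0,1\}^2$ to $a+s$ if $a+s\in\{0,1\}^2$, and to $\dagger$ otherwise. It fixes $\dagger$. It sends $\star$ to $11$ if $s\neq11$, and to $\dagger$ if $s=11$.
\item The constant map with value $\dagger$ is an arrow from every cell to every world, and from $z_i$ to $z_j$ for $i\leqslant j$.
\end{itemize}
The composite of two shifts is a shift or a constant map, so the arrows are closed under composition. For a cell $c$, the constant arrows to cells form one cluster of $A(c)$, and the skeleton of $A(c)$ is~$\K_n$. Each $A(z_j)$ is a generated subframe of~$\K_n$. So $\M$ will be an $L$-model.

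Let $R$ hold of $10$, $11$, $\dagger$; let $U$ hold of $01$, $11$, $\dagger$; and let $X_1$ hold of $\dagger$ only. For $i\geqslant2$, let $X_i$ hold only of $\dagger$ at the worlds $z_j$ with $j\geqslant i$. Let each $P_t$ hold of all elements other than $00$, and let
\begin{equation}\label{eq:tiles}
c\models P_t(00)\iff c=(\ell i,\ell j)\text{ for some }i,j\text{ with }\mathit{til}(i,j)=t.
\end{equation}
These relations are preserved by arrows.

The formula $\Old(00)$ is false at every cell: its disjuncts are refuted by the three shifts and the constant arrows. Every other element satisfies one of its first two disjuncts. This gives $\mathit{Unique}$, and $\mathit{Chain}$ is clear. For $s\in\{10,01,11\}$, every non-identity arrow sends the element $s$ to an element satisfying $\Out_s$. Hence $\Old(00)\to\Out_s(s)$ is true at every cell. Every arrow sending $10$ to $\dagger$ sends $00$ to an element satisfying $R$, and symmetrically for $01$ and~$U$. Thus $\mathit{Move}_s$ is witnessed by $y=00$ when $x=s$, and by $y=\dagger$ for the other $x$ satisfying~$\In_s$.

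The only element satisfying $\In_s$ and not $\Out_s$ is $s$, and only the shift by $s$ sends $00$ to it. So $c\models\nx_s\alpha(00)$ if, and only if, $c+s\models\alpha(00)$. Now~\eqref{eq:tiles} shows that $\mathit{Tiling}_T$ is true in $\M$ and that the conclusion of $\varphi_T$ is false at the cell $(0,0)$. Apply Lemma~\ref{lem:sound}.
\end{proof}

\begin{lemma}\label{lem:grid}
If $\varphi_T\notin\Q L$, then there is a $T$-tiling.
\end{lemma}

\begin{proof}
Take the canonical Kripke model for the letters of $\varphi_T$, and keep only the worlds containing $\mathit{Grid}\wedge\mathit{Tiling}_T$. Call an individual $a$ \emph{fresh} at $\Gamma$ if $\Old(a)\notin\Gamma$. By $\mathit{Unique}$, all individuals fresh at $\Gamma$ satisfy the same formulas. If there are such individuals, let the \emph{type} $\tau(\Gamma)$ be the set of parameter-free formulas $\alpha(x)$ true of them. By assumption, some type $\tau_0$ contains a formula $P_t(x)$.

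Let $a$ be fresh at $\Gamma$. An \emph{$s$-successor} of $(\Gamma,a)$ is a world $\Delta\supseteq\Gamma$ with $\In_s(a)\in\Delta$ and $\Out_s(a)\notin\Delta$. One exists for each $s\in\{10,01,11\}$, because $\In_s(a)\to\Out_s(a)$ is a disjunct of $\Old(a)$. By $\mathit{Move}_s$, every $s$-successor contains $\Old(b)\to\Out_s(a)$ for some $b$, and this $b$ is fresh there.

\begin{sublemma}
If $\Delta$ is an $s$-successor of $(\Gamma,a)$, then $\tau(\Delta)=\{\alpha:\nx_s\alpha\in\tau(\Gamma)\}$.
\end{sublemma}

\begin{proof}
If $\nx_s\alpha(a)\in\Gamma$, then $\alpha$ holds at $\Delta$ of an individual that is fresh there.

For the converse, consider $F(\Gamma)$. Since no disjunct of $\Old(a)$ belongs to $\Gamma$, this frame has points of the following kinds:
\begin{itemize}
\item containing neither $R(a)$ nor $U(a)$ (the root is such);
\item containing $R(a)$ but not $U(a)$;
\item containing $U(a)$ but not $R(a)$;
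\item containing $X_i(a)$ but not $X_{i+1}(a)$, for each $i\in\{0,\dots,m\}$.
\end{itemize}
By $\mathit{Chain}$, these $n$ kinds are mutually exclusive. Points of the second and third kinds are incomparable. By Lemma~\ref{lem:finite} and~\eqref{eq:hyp}, there is exactly one point of each kind. The restriction of an $s$-successor to the parameters of $\Gamma$ is a point of $F(\Gamma)$ whose kind depends only on~$s$. Hence all $s$-successors contain the same sentences with parameter~$a$.

Now let $\alpha\in\tau(\Delta)$. Then $\exists y\,((\Old(y)\to\Out_s(a))\wedge\alpha(y))$ belongs to $\Delta$, and so to every $s$-successor. This means that $\nx_s\alpha(a)\in\Gamma$.
\end{proof}

Thus $\sigma_s(\tau)=\{\alpha:\nx_s\alpha\in\tau\}$ defines an operation on types. We claim that
\begin{equation}\label{eq:commute}
\sigma_{01}\sigma_{10}=\sigma_{11}=\sigma_{10}\sigma_{01}.
\end{equation}
Let $\Delta$ be a $10$-successor of $(\Gamma,a)$, let $b$ be given at $\Delta$ by $\mathit{Move}_{10}$, and let $\Theta$ be a $01$-successor of $(\Delta,b)$. Then $\Theta$ contains $U(b)$, hence $\Old(b)$, hence $U(a)$. It contains $R(a)$ by heredity. It does not contain $X_1(a)$, since it does not contain $R(b)$. So $\Theta$ is a $11$-successor of $(\Gamma,a)$, which proves the first equality. The second is symmetric.

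By $\mathit{Tiling}_T$, a type contains at most one formula $P_t(x)$. Moreover, if $P_t(x)\in\tau$ and $s\in\{10,01\}$, then $P_{t'}(x)\in\sigma_s^\ell(\tau)$ for some $t'$ with $t\lhd_st'$. Let $\mathit{til}(i,j)$ be the unique $t$ with $P_t(x)\in\sigma_{10}^{\ell i}\sigma_{01}^{\ell j}(\tau_0)$. By~\eqref{eq:commute}, this is a $T$-tiling.
\end{proof}

A tabular logic is decidable, so $\Q L$ is recursively enumerable. The two lemmas give the following.

\begin{theorem}\label{th:kite}
If $L$ satisfies~\eqref{eq:hyp} for some $n\geqslant5$, then the positive monadic two-variable fragment of $\Q L$ is $\Sigma^0_1$-complete.
\end{theorem}

\section{A single unary letter}\label{sec:one}

\begin{theorem}\label{th:one}
The positive fragment of $\Q L_4$ is $\Sigma^0_1$-complete in the language with two individual variables and a single unary predicate letter.
\end{theorem}

\begin{proof}
Let $n=5$. We compute from $T$ a substitution instance of $\varphi_T$ in one letter~$P$. If there is no $T$-tiling, then this instance belongs to $\Q L_4$ by Lemma~\ref{lem:grid}. So suppose there is a tiling. Take the model $\M$ from Lemma~\ref{lem:model}, with $P$ true of $\dagger$ only. It suffices to find formulas, independent of the tiling, that define $R$, $U$, $X_1$, $X_2$ in $\M$, and formulas $P_t$ satisfying~\eqref{eq:tiles}. Indeed, the refutation of $\varphi_T$ did not depend on the values of $P_t$ on elements other than~$00$.

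We use the marks to store information. Mark the cell $(p,q)$ in the following three cases:
\begin{itemize}
\item $p-q\equiv2\pmod3$;
\item $p\equiv q\pmod 3$, $p\not\equiv q\pmod\ell$, and $p$ is even;
\item $p\equiv q\pmod\ell$ and $(p\bmod\ell)<\mathit{til}(\lfloor p/\ell\rfloor,\lfloor q/\ell\rfloor)$.
\end{itemize}
The \emph{word} of $(p,q)$ is the binary word of length $\ell$ recording which of the cells $(p+i,q+i)$, $0\leqslant i<\ell$, are marked. It is $0^\ell$ if $p-q\equiv1\pmod 3$, is $1^\ell$ if $p-q\equiv2\pmod 3$, and is non-constant otherwise. The word of $(\ell i,\ell j)$ is $1^t0^{\ell-t}$ with $t=\mathit{til}(i,j)$. The word of any other cell is constant or contains~$01$.

Put $\mathit{Next}\,\alpha(x)=\forall y\,(P(y)\vee(P(y)\to\alpha(x)))$. This formula holds of $a$ at $c$ if, and only if, $\alpha$ holds of the image of $a$ under every non-identity arrow from~$c$. For `only if', take $y=11$. For `if', note that a false atom can become true only along a non-identity arrow. Hence
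\[
S_2=\mathit{Next}\,P\ \text{ holds exactly of $11$ and $\dagger$;}\qquad
S_1=\mathit{Next}\,S_2\ \text{ fails exactly of $00$.}
\]
Next, put
\[
\begin{array}{rcl}
\mathit{Mark}(x)&=&\exists y\,(P(y)\leftrightarrow S_2(x));\\
\mathit{Not}\,\alpha(x)&=&\alpha(x)\to S_1(x);\\
\mathit{Here}\,\alpha(x)&=&\exists y\,((S_1(y)\to S_2(x))\wedge\alpha(y));\\
\mathit{Diag}\,\alpha(x)&=&S_2(x)\to P(x)\vee\exists y\,((S_1(y)\to P(x))\wedge\alpha(y)).
\end{array}
\]
The sentence $S_2(00)$ becomes true exactly along the shift by $11$ and the constant arrows. The only element sent to $\dagger$ by exactly these arrows is~$\star$. So $\mathit{Mark}(00)$ holds exactly at the marked cells. On $00$, the operator $\mathit{Not}$ acts as classical negation. For $a\in\{10,01,\star\}$, the sentence $\mathit{Here}\,\alpha(a)$ holds at $c$ exactly when $\alpha(00)$ does. Finally, $\mathit{Diag}\,\alpha(a)$ holds at $c$ exactly when $\alpha(00)$ holds at the target of every arrow from $c$ that sends $a$ to~$11$. These targets are
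\[
c+11\text{ for }a=00;\quad c+01\text{ for }a=10;\quad c+10\text{ for }a=01;\quad c+10\text{ and }c+01\text{ for }a=\star.
\]
Thus, combining the formulas $\mathit{Diag}^i\mathit{Mark}$ by $\mathit{Not}$, $\wedge$ and $\vee$, we can express any property of the word of the current cell as a property of~$00$. This gives formulas $P_t$ satisfying~\eqref{eq:tiles}. It also gives formulas $I_\rho$, for $\rho\in\mathbb{Z}_3$, true of $00$ at $(p,q)$ exactly when $p-q\equiv\rho\pmod 3$. By the list of targets,
\[
S_2(x)\vee\Bigl(S_1(x)\wedge\bigvee_{\rho\in\mathbb{Z}_3}\bigl(\mathit{Here}\,I_\rho(x)\wedge\mathit{Diag}\,I_{\rho-1}(x)\bigr)\Bigr)
\]
holds exactly of $10$, $11$ and $\dagger$, so it defines~$R$. With $\rho+1$ in place of $\rho-1$, it defines~$U$. The formulas $P(x)$ and $\forall y\,P(y)$ define $X_1$ and~$X_2$.
\end{proof}

\section{Technical preliminaries}\label{sec:prelim}

We turn to decidability. In this section and the next, $L$ is tabular, $\mathit{val}_N\in L$, and the kite is not an $L$-frame. Call a point \emph{deep} if its depth is at least~$3$.

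\begin{lemma}\label{lem:deep}
In a finite rooted $L$-frame, any two deep points are comparable.
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ are deep and incomparable. View the kite as $\{0,1\}^2$ with a top added. Send a point to $00$ if it sees both $u$ and $v$, to $10$ if it sees only $u$, and to $01$ if it sees only~$v$. Send the remaining points to the top if they are maximal, and to $11$ otherwise. This map is monotone. Each of $u$ and $v$ has a proper successor that is not maximal, and this successor sees neither $u$ nor~$v$. So the map is a p-morphism onto the kite, a contradiction.
\end{proof}

Fix a sentence $\varphi\notin\Q L$ in unary letters $P_1,\dots,P_r$, where $r\geqslant1$, and consider theories in these letters only. Put $x\approx y=\bigwedge_i(P_i(x)\leftrightarrow P_i(y))$. Then $\QInt$ proves $x\approx y\to(\alpha(x)\leftrightarrow\alpha(y))$ for every $\alpha$ in these letters. Call a saturated theory \emph{reduced} if it contains no sentence $a\approx b$ with $a\neq b$. Every saturated theory becomes reduced when each parameter is replaced with a representative of its $\approx$-class. By Lemma~\ref{lem:finite}, a reduced theory has at most $N^r$ parameters.

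Define a functor model $\C$ as follows. A world $c$ is a reduced theory $\Gamma_c$ over a set $D_c\subseteq\{1,\dots,N^r\}$; we take one world from each isomorphism class. The arrows $c\to d$ are all maps $f\colon D_c\to D_d$ with $f\Gamma_c\subseteq\Gamma_d$. An atom is true at $c$ if it belongs to~$\Gamma_c$. The Henkin lemma, followed by reduction, gives the usual equivalence: $c\models\alpha$ if, and only if, $\alpha\in\Gamma_c$. Choose a world $c_0$ refuting $\varphi$, and keep only the worlds that receive an arrow from~$c_0$.

Write $F(c)$ for $F(\Gamma_c)$. An arrow $f\colon c\to d$ induces a homomorphism of the Lindenbaum algebras, and hence a p-morphism
\[
f^*\colon F(d)\to F(c),\qquad f^*(v)=\{\alpha:f\alpha\in v\}.
\]
Clearly, $(gf)^*=f^*g^*$. Call $\pt f=f^*(\Gamma_d)$ the \emph{point} of~$f$. Then $\pt(gf)=f^*(\pt g)\supseteq\pt f$. By the Henkin lemma, every element of $F(c)$ is the point of an arrow.

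\begin{lemma}\label{lem:factor}
If $f\colon c\to d$ and $g\colon c\to e$ are arrows with $\pt f\subseteq\pt g$, then $g=hf$ for some arrow~$h$. Consequently, the skeleton of $A(c)$ is isomorphic to $F(c)$.
\end{lemma}

\begin{proof}
Let $\bar a$ and $\bar b$ list $D_c$ and~$D_d$. Suppose that none of the finitely many maps $h\colon D_d\to D_e$ is suitable. For each $h$, there is a formula $\alpha_h(\bar x,\bar y)$ with
\[
\alpha_h(f\bar a,\bar b)\in\Gamma_d\quad\text{and}\quad\alpha_h(g\bar a,h\bar b)\notin\Gamma_e.
\]
This is clear if $h$ is not an arrow. If $hf(a_i)\neq g(a_i)$ and $f(a_i)=b_j$, take $x_i\approx y_j$. Now $\exists\bar y\bigwedge_h\alpha_h(\bar a,\bar y)$ belongs to $\pt f$, and so to $\pt g$. Its witnesses in $D_e$ have the form $h\bar b$ for some $h$, contrary to the choice of~$\alpha_h$.
\end{proof}

Many arrows can have the same point. We choose a canonical target for each point, by the argument used to construct cores of finite structures. Call an arrow $t\colon c\to d$ \emph{tight} if the root is the only $v\in F(d)$ with $t^*(v)=\pt t$.

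\begin{lemma}\label{lem:tight}
Every $u\in F(c)$ is the point of a tight arrow. All tight arrows from $c$ with point $u$ have the same target.
\end{lemma}

\begin{proof}
Choose $t\colon c\to d$ with point $u$ and with $|D_d|$ as small as possible. Suppose that $t^*(v)=u$ for some $v$ other than the root. Let $g$ be an arrow from $d$ with point~$v$. Then $\pt(gt)=u$, so $hgt=t$ for some $h$, by Lemma~\ref{lem:factor}. Some positive power $j$ of $hg\colon d\to d$ is idempotent. It is not the identity, since $\pt j\supseteq v$. So its image $D'$ is a proper subset of~$D_d$. The restriction of $\Gamma_d$ to $D'$ is saturated, because $j$ fixes $D'$ and sends witnesses to witnesses. Since $jt=t$, the map $t$ is an arrow into this restriction, with the same point. This contradicts minimality.

Let $t\colon c\to d$ and $t'\colon c\to d'$ be tight with point~$u$. Take $h$ with $t'=ht$. Then $t^*(\pt h)=u$, so $\pt h=\Gamma_d$. Thus $\alpha\in\Gamma_d$ if, and only if, $h\alpha\in\Gamma_{d'}$. Taking $\alpha$ of the form $a\approx b$, we see that $h$ is injective. By symmetry, $|D_d|=|D_{d'}|$. So $h$ is an isomorphism, and $d=d'$.
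\end{proof}

Denote this target by $c\cdot u$. If $u$ is the root, then $c\cdot u=c$. If $u$ is maximal, then $F(c\cdot u)$ is a singleton, by tightness. Call a world $z$ \emph{final} if $F(z)$ is a singleton. An arrow from $c_0$ to a final world is tight, so there are at most $N$ final worlds.

For $f\colon c\to d$, call $v\in F(d)$ \emph{$f$-maximal} if $f^*(v')\neq f^*(v)$ for all $v'>v$. Every point $u\supseteq\pt f$ of $F(c)$ has an $f$-maximal preimage.

\begin{lemma}\label{lem:max}
Let $f\colon c\to d$ and $g\colon d\to e$ be arrows.
\begin{enumerate}
\item[\rm(a)] If $v$ is $f$-maximal, then $d\cdot v=c\cdot f^*(v)$.
\item[\rm(b)] If $v$ is $gf$-maximal, then $v$ is $g$-maximal and $g^*(v)$ is $f$-maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t\colon d\to d\cdot v$ be tight with point~$v$. The map $t^*$ sends every point other than the root strictly above~$v$. Hence $tf$ is tight, and its point is $f^*(v)$.

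(b) The first claim is clear. If $u>g^*(v)$, then $u=g^*(v')$ for some $v'>v$, so $f^*(u)\neq f^*g^*(v)$.
\end{proof}

Recall that a graph has \emph{treewidth} at most $w$ if sets of at most $w+1$ vertices, called bags, can be attached to the nodes of a tree so that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Taking subgraphs and contracting edges do not increase treewidth.

Let $G$ be the graph on the worlds of $\C$ with an edge from $c$ to $c\cdot u$ whenever $u$ is deep and $c\cdot u\neq c$. Adjacency, connectedness and treewidth refer to the underlying undirected graph. The next lemma is the only place where the absence of the kite is used.

\begin{lemma}\label{lem:G}
The treewidth of $G$ is at most $N^2+3N$.
\end{lemma}

\begin{proof}
Out-degrees are at most $N$. Let $c\cdot u$ and $c\cdot u'$ be distinct, with $u$ and $u'$ deep. By Lemma~\ref{lem:deep}, we may assume that $u<u'$. Let $t\colon c\to c\cdot u$ be tight with point $u$, and let $v$ be a $t$-maximal preimage of~$u'$. Then $v$ is deep, and $(c\cdot u)\cdot v=c\cdot u'$ by Lemma~\ref{lem:max}. So any two out-neighbors of a vertex are adjacent, and Lemma~\ref{lem:graph} in the Appendix applies.
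\end{proof}

\section{Main construction}

The graph $G$ ignores the edges from $c$ to $c\cdot u$ with $u$ of depth $1$ or~$2$. Those of the first kind lead to final worlds and are harmless. Those of the second kind may create large treewidth. We unravel them, keeping together the ones that must lead to the same world.

For a world $z$, put
\[
S_z=\{c: z=c\cdot u\text{ for some }u\in F(c)\}.
\]
Note that $z\in S_z$. A \emph{patch} is a pair $(z,C)$, where $C$ is a connected component of the subgraph of $G$ induced on~$S_z$. It is \emph{principal} if $z\in C$. Each world lies in at most $N$ patches. Let $\mathbb{F}$ be the free group generated by the non-principal patches. For $c\in S_z$, let $\nu(c,z)\in\mathbb{F}$ be the patch $(z,C)$ with $c\in C$ if this patch is non-principal, and let $\nu(c,z)=1$ otherwise.

Call an arrow $f\colon c\to d$ \emph{live} if $\pt f$ is not maximal in $F(c)$. If $gf$ is live, then so are $f$ and $g$, since p-morphisms send maximal points to maximal points. For a live arrow $f\colon c\to d$, put
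\[
\lambda(f)=\nu(c,z)\,\nu(d,z)^{-1},\qquad\text{where }z=c\cdot\pt f.
\]
Here $d\in S_z$ by Lemma~\ref{lem:max}(a).

\begin{lemma}\label{lem:volt}
If $gf$ is live, then $\lambda(gf)=\lambda(f)\lambda(g)$.
\end{lemma}

\begin{proof}
We first show the following. If $f\colon c\to d$ is an arrow, $v$ is $f$-maximal, $f^*(v)$ is not maximal in $F(c)$, and $z=d\cdot v=c\cdot f^*(v)$, then
\begin{equation}\label{eq:volt}
\lambda(f)=\nu(c,z)\,\nu(d,z)^{-1}.
\end{equation}
If $\pt f$ has depth $2$, then $f^*(v)=\pt f$, and \eqref{eq:volt} is the definition of $\lambda(f)$.

Otherwise $\pt f$ is deep. Put $b=c\cdot\pt f$. An $f$-maximal preimage of $\pt f$ is deep as well. So, by Lemma~\ref{lem:max}(a), each of $c$ and $d$ is equal or adjacent to $b$ in~$G$. All three worlds lie in $S_b$, and hence $\lambda(f)=1$. By Lemma~\ref{lem:factor}, $f=ht$ with $t\colon c\to b$ tight. By Lemma~\ref{lem:max}, $h^*(v)$ is $t$-maximal and $b\cdot h^*(v)=z$. So $c$, $b$, $d$ also lie in $S_z$, and in one component of it. The right-hand side of~\eqref{eq:volt} is therefore~$1$, too.

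Now let $f\colon c\to d$ and $g\colon d\to e$ be such that $gf$ is live. Let $v$ be a $gf$-maximal preimage of $\pt(gf)$, and put $z=e\cdot v$. By Lemma~\ref{lem:max}, \eqref{eq:volt} applies to $g$ and $v$, and also to $f$ and $g^*(v)$, with the same~$z$. Hence
\[
\lambda(f)\lambda(g)=\nu(c,z)\nu(d,z)^{-1}\nu(d,z)\nu(e,z)^{-1}=\lambda(gf).\qedhere
\]
\end{proof}

Define a model $\widetilde\C$. Its worlds are the pairs $(c,\gamma)$ with $\gamma\in\mathbb{F}$. The domain and the true atoms of $(c,\gamma)$ are those of~$c$. The arrows $(c,\gamma)\to(d,\delta)$ are the arrows $f\colon c\to d$ such that
\[
f\text{ is not live}\qquad\text{or}\qquad\delta=\gamma\lambda(f).
\]
Identities are arrows, and by Lemma~\ref{lem:volt} arrows are closed under composition.

\begin{lemma}\label{lem:cover}
$\widetilde\C$ is an $L$-model refuting $\varphi$.
\end{lemma}

\begin{proof}
Every arrow of $\widetilde\C$ comes from an arrow of $\C$, and every arrow from $c$ gives an arrow from each $(c,\gamma)$. By induction on formulas, the same sentences are true at $(c,\gamma)$ and at~$c$.

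It remains to prove Lemma~\ref{lem:factor} for $\widetilde\C$, for then the skeleton of $A(c,\gamma)$ is $F(c)$. Let $f\colon(c,\gamma)\to(d,\delta)$ and $g\colon(c,\gamma)\to(e,\varepsilon)$ satisfy $\pt f\subseteq\pt g$.

If $g$ is live, take $h$ in $\C$ with $g=hf$. Then $\varepsilon=\gamma\lambda(f)\lambda(h)=\delta\lambda(h)$, so $h$ is an arrow $(d,\delta)\to(e,\varepsilon)$.

If $g$ is not live, let $t$ be a tight arrow from $c$ with point $\pt g$. Its target is final. In $\C$, we have $t=h_1f$ and $g=h_2t$ for some $h_1$ and~$h_2$. An arrow from a final world is not live. So $h=h_2h_1$ is not live, and it is again an arrow $(d,\delta)\to(e,\varepsilon)$ with $g=hf$.
\end{proof}

Put $w=(N^2+3N+1)(N+1)+N$.

\begin{lemma}\label{lem:width}
There is a graph $\widetilde G$ of treewidth at most $w$ on the worlds of $\widetilde\C$ such that every arrow of $\widetilde\C$ is a composite of two arrows, each joining equal or adjacent worlds.
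\end{lemma}

\begin{proof}
Join $(c,\gamma)$ to $(z,\gamma\nu(c,z))$ whenever $c\in S_z$. Also join every world to $(z,1)$, for each final~$z$.

Let $f\colon(c,\gamma)\to(d,\delta)$ be an arrow. In $\C$, write $f=ht$, where $t\colon c\to z$ is tight and $\pt t=\pt f$. If $f$ is not live, then $z$ is final and neither $t$ nor $h$ is live, so $f$ factors through $(z,1)$. If $f$ is live, then $\lambda(t)=\nu(c,z)$. By Lemma~\ref{lem:volt}, $f$ factors through
\[
(z,\gamma\nu(c,z))=(z,\delta\nu(d,z)),
\]
which is equal or adjacent to both $(c,\gamma)$ and $(d,\delta)$.

To bound the treewidth, obtain $G'$ from $G$ by adding, for each patch $(z,C)$, a new vertex adjacent to all members of~$C$. Take the bags given by Lemma~\ref{lem:G}, and add to each bag all patches that meet it. Since each $C$ is connected, the bags containing a given patch form a subtree. The new bags have size at most $w-N$.

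Next, take disjoint copies $G'\times\{\gamma\}$, for $\gamma\in\mathbb{F}$. For each non-principal patch $p=(z,C)$ and each $\gamma$, add an edge from $(p,\gamma)$ to $(z,\gamma p)$. The added edges correspond bijectively to the edges of the Cayley graph of $\mathbb{F}$, which is a tree. So the decompositions of the copies can be joined by two-element bags.

Contract all the added edges, and also the edges from $(p,\gamma)$ to $(z,\gamma)$ for principal $p=(z,C)$. Each patch vertex is merged with exactly one world, and we obtain all edges of $\widetilde G$ of the first kind. For the remaining edges, add the at most $N$ worlds $(z,1)$ with $z$ final to every bag.
\end{proof}

We use the following consequence of Rabin's theorem, due to Courcelle~\cite{Cou}. Given $w$ and a first-order sentence with unary and binary relation symbols, it is decidable whether the sentence has a finite or countable model whose underlying graph has treewidth at most~$w$. By the L\"owenheim--Skolem theorem, the restriction on cardinality can be dropped.

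\begin{theorem}\label{th:dec}
If $L$ is tabular and the kite is not an $L$-frame, then the monadic fragment of $\Q L$ is decidable.
\end{theorem}

\begin{proof}
Let $\varphi$ be any sentence in unary letters $P_1,\dots,P_r$. Consider classical structures in the following finite signature. Unary symbols assign to each vertex a non-empty subset of $\{1,\dots,N^r\}$ and an interpretation of $P_1,\dots,P_r$ on it. For each map $f$ between such subsets, there is a binary symbol~$E_f$. Call $f$ an arrow $c\to d$ if $f=f_2f_1$, where $E_{f_1}(c,z)$ and $E_{f_2}(z,d)$ hold for some vertex~$z$.

From $\varphi$, we can compute a first-order sentence saying that
\begin{itemize}
\item these data form a functor model;
\item the skeleton of each $A(c)$ is one of the finitely many rooted $L$-frames with at most $N$ points;
\item $\varphi$ is false at some world.
\end{itemize}
Indeed, quantifiers over individuals and over maps become finite conjunctions and disjunctions. If the sentence has a model, then $\varphi\notin\Q L$ by Lemma~\ref{lem:sound}. If $\varphi\notin\Q L$, then it has a model of treewidth at most $w$, by Lemmas~\ref{lem:cover} and~\ref{lem:width}: let the relations $E_f$ record the arrows of $\widetilde\C$ between equal or adjacent worlds. Courcelle's theorem decides which case holds.
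\end{proof}

\section{Two-variable fragments}\label{sec:two}

In this section, $L$ is arbitrary. To remove letters of higher arity, we treat pairs of individuals as individuals. The difficulty is to recover a model of the original formula in which all instances of $L$ are true, including those with many variables.

Let $\varphi$ be a sentence in the variables $x$ and $y$, without nullary letters. We first bring it to Scott's normal form (see~\cite{BGG}). Working from the inside out, name each subformula of $\forall y\,\varphi$ that begins with a quantifier by a new unary letter. This gives a sentence
\[
\chi\;=\;\mathit{Def}\to\forall x\,S_0(x),\qquad
\mathit{Def}=\bigwedge_j\forall x\,\bigl(S_j(x)\leftrightarrow\mathsf{Q}_jy\,\beta_j(x,y)\bigr),
\]
where $\mathsf{Q}_j\in\{\forall,\exists\}$ and the $\beta_j$ are quantifier-free. We have $\varphi\in\Q L$ if, and only if, $\chi\in\Q L$: use replacement of equivalents in one direction and substitution in the other.

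Let $\mathit{At}$ be the set of atoms of $\chi$, closed under substituting $x$ and $y$ for variables. Let $\mathit{At}_1$ consist of its members not containing~$y$. For each $\alpha\in\mathit{At}$, take a new unary letter $[\alpha]$. For a quantifier-free $\beta$ built from $\mathit{At}$, obtain $[\beta](e)$ by replacing each atom $\alpha$ with $[\alpha](e)$. Put
\begin{multline*}
\Link(u,v,e,e')=\bigwedge_{\alpha\in\mathit{At}_1}\bigl(([\alpha](u)\leftrightarrow[\alpha](e))\wedge([\alpha](v)\leftrightarrow[\alpha](e'))\bigr)\\
{}\wedge\bigwedge_{\alpha\in\mathit{At}}\bigl([\alpha(x,y)](e)\leftrightarrow[\alpha(y,x)](e')\bigr).
\end{multline*}
This formula is equivalent to $\Link(v,u,e',e)$. Let $\mathit{Total}=\forall u\forall v\exists e\exists e'\,\Link$. Let $\mathit{Def}^{\,\flat}$ be the conjunction, over all $j$, of
\[
\begin{array}{ll}
\forall u\,\bigl([S_j(x)](u)\leftrightarrow[\beta_j(x,x)](u)\vee\exists v\exists e\exists e'\,(\Link\wedge[\beta_j](e))\bigr),&\text{if }\mathsf{Q}_j=\exists;\smallskip\\
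\forall u\,\bigl([S_j(x)](u)\leftrightarrow[\beta_j(x,x)](u)\wedge\forall v\forall e\forall e'\,(\Link\to[\beta_j](e))\bigr),&\text{if }\mathsf{Q}_j=\forall.
\end{array}
\]
Define the monadic sentence $\chi^\flat=\mathit{Total}\wedge\mathit{Def}^{\,\flat}\to\forall u\,[S_0(x)](u)$.

\begin{lemma}
If $\chi\notin\Q L$, then $\chi^\flat\notin\Q L$.
\end{lemma}

\begin{proof}
Take a Kripke model in which $\Q L$ and $\mathit{Def}$ are true and $\forall x\,S_0(x)$ is refuted. Replace each domain with its square, and let $[\alpha]$ hold of $(a,b)$ when $\alpha(a,b)$ holds. Replacing variables with pairs of variables translates formulas about the new model into formulas about the old one. This translation commutes with the connectives, so all instances of $L$ are true in the new model.

If the first components of $u$ and $v$ are $a$ and $b$, then $\Link(u,v,(a,b),(b,a))$ holds. This gives $\mathit{Total}$, and shows that every pair $(a,b)$ occurs as a value of $e$ linked to~$u$. Conversely, if $\Link(u,v,(a',b'),e')$ holds at a world, then so does $S_j(a)\leftrightarrow S_j(a')$. With these two facts, $\mathit{Def}^{\,\flat}$ follows from $\mathit{Def}$. The conclusion of $\chi^\flat$ is refuted.
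\end{proof}

\begin{lemma}
If $\chi^\flat\notin\Q L$, then $\chi\notin\Q L$.
\end{lemma}

\begin{proof}
Take a rooted Kripke model $\M$ in which $\Q L$, $\mathit{Total}$ and $\mathit{Def}^{\,\flat}$ are true and the conclusion of $\chi^\flat$ is refuted. Replacing worlds with finite paths from the root, we may assume that its frame is a tree in which each world has finitely many predecessors.

We construct expanding domains $Y_w$, with labels $\mathsf{u}(a)\in D_w$ for $a\in Y_w$ and $\mathsf{e}(a,b)\in D_w$ for distinct $a,b\in Y_w$. Labels do not change at later worlds. We require the following.
\begin{enumerate}
\item[(i)] $w\models\Link(\mathsf{u}(a),\mathsf{u}(b),\mathsf{e}(a,b),\mathsf{e}(b,a))$ for all distinct $a,b\in Y_w$.
\item[(ii)] Let $a_1,\dots,a_k\in Y_w$ be distinct, $k\geqslant0$, and let $v,e_i,e_i'\in D_w$ satisfy $w\models\Link(\mathsf{u}(a_i),v,e_i,e'_i)$ for all~$i$. Then some $b\in Y_w\setminus\{a_1,\dots,a_k\}$ has $\mathsf{u}(b)=v$, $\mathsf{e}(a_i,b)=e_i$ and $\mathsf{e}(b,a_i)=e'_i$ for all~$i$.
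\end{enumerate}
To build $Y_w$, start with the domain of the parent of $w$, or with $\varnothing$ at the root. Well-order the current requirements of~(ii), and meet each by adding a new element. The labels on its remaining pairs can be chosen to satisfy~(i), by $\mathit{Total}$. Repeat this $\omega$ times.

Define a model $\M'$ with these domains. For $\alpha\in\mathit{At}_1$, let $\alpha(a)$ hold where $[\alpha](\mathsf{u}(a))$ does. For $\alpha\in\mathit{At}$ containing both variables and $a\neq b$, let $\alpha(a,b)$ hold where $[\alpha](\mathsf{e}(a,b))$ does. This is unambiguous by~(i). All other atoms are false. By~(i) again, $\beta_j(a,b)$ is equivalent to $[\beta_j](\mathsf{e}(a,b))$ for $a\neq b$. Also, $\beta_j(a,a)$ is equivalent to $[\beta_j(x,x)](\mathsf{u}(a))$. So (i), (ii) and $\mathit{Def}^{\,\flat}$ show that $\mathit{Def}$ is true in~$\M'$. By (ii) with $k=0$, $\forall x\,S_0(x)$ is refuted.

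It remains to check the instances of $L$. For each formula $\gamma$ with free variables among $z_1,\dots,z_k$, we define a monadic formula $\gamma^k$ with variables $u_i$ and $e_{ij}$, for $i\neq j$, such that
\[
\M',w\models\gamma(a_1,\dots,a_k)\iff\M,w\models\gamma^k\bigl(\mathsf{u}(a_i),\mathsf{e}(a_i,a_j)\bigr)
\]
for all distinct $a_1,\dots,a_k\in Y_w$. For atoms, use the definition of~$\M'$. Let the translation commute with $\bot$, $\wedge$, $\vee$, $\to$. For quantifiers, let $\bar v$ list $u_{k+1}$ and all $e_{i,k+1}$ and $e_{k+1,i}$, put $\Lambda=\bigwedge_{i\leqslant k}\Link(u_i,u_{k+1},e_{i,k+1},e_{k+1,i})$, and define
\[
\begin{array}{rcl}
(\exists z\,\gamma(z))^k&=&\bigvee_{i\leqslant k}\gamma(z_i)^k\;\vee\;\exists\bar v\,(\Lambda\wedge\gamma(z_{k+1})^{k+1});\smallskip\\
(\forall z\,\gamma(z))^k&=&\bigwedge_{i\leqslant k}\gamma(z_i)^k\;\wedge\;\forall\bar v\,(\Lambda\to\gamma(z_{k+1})^{k+1}).
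\end{array}
\]
The equivalence follows by induction. Indeed, by (i) and (ii), at every world the tuples satisfying $\Lambda$ are exactly the tuples of labels of elements other than $a_1,\dots,a_k$.

An instance of $L$ with parameters can be written with its parameters listed without repetition. Its translation is again an instance of $L$, and so is true in~$\M$. Hence $\Q L$ is true in~$\M'$.
\end{proof}

Together, the two lemmas prove the following.

\begin{theorem}\label{th:red}
For every $L$, the two-variable fragment of $\Q L$ is many-one reducible to the monadic fragment of $\Q L$.
\end{theorem}

\section{Resulting theorems}

\begin{theorem}\label{th:main}
Let $L$ be a superintuitionistic propositional logic.
\begin{enumerate}
\item[\rm(a)] If $L$ is contained in none of $L_1,L_2,L_3,L_4$, then the monadic fragment and the two-variable fragment of $\Q L$ are decidable.
\item[\rm(b)] If $L$ is contained in one of $L_1,L_2,L_3$, or $L=L_4$, then even the positive monadic two-variable fragment of $\Q L$ is undecidable.
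\end{enumerate}
Thus, for either fragment, $L_1,\dots,L_4$ are exactly the maximal logics $L$ for which that fragment of $\Q L$ is undecidable.
\end{theorem}

\begin{proof}
In (a), $L$ is tabular by Maksimova's theorem, and the kite is not an $L$-frame. Apply Theorems~\ref{th:dec} and~\ref{th:red}. Part (b) follows from Proposition~\ref{prop:nontab} and Theorem~\ref{th:kite}.

It remains to see that the four logics are pairwise incomparable. The first three are distinct maximal non-tabular logics. None of them includes $L_4$, since extensions of tabular logics are tabular. None is included in $L_4$, since the kite is not linear and has depth~$4$.
\end{proof}

\begin{corollary}
Suppose that the kite is not an $L$-frame; for example, let $L$ extend $\mathbf{LC}$ or have depth at most~$3$. Then either fragment of $\Q L$ is decidable if, and only if, $L$ is tabular. In particular, $\mathbf{LC}$ is the only logic $L\supseteq\mathbf{LC}$ for which $\Q L$ is undecidable with two variables.
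\end{corollary}

\begin{corollary}
Let $k\geqslant2$. Either fragment of $\QInt+\mathit{val}_k$ is decidable if, and only if, $k\leqslant6$.
\end{corollary}

\begin{proof}
A subdirectly irreducible Heyting algebra validates $\mathit{val}_k$ exactly when it has at most $k$ elements. So $\mathbf{Int}+\mathit{val}_k$ is tabular, and its finite rooted frames are those with at most $k$ upward closed sets. For $k\leqslant6$, the kite is not among them, and Theorem~\ref{th:main} applies. For $k\geqslant7$, condition~\eqref{eq:hyp} holds with $n=k-2$. Indeed, $\K_n$ has $n+2$ upward closed sets, and a non-linear frame with $n'$ points has at least $n'+2$. Apply Theorem~\ref{th:kite}.
\end{proof}

\begin{corollary}
Given a propositional formula $\psi$, one can decide whether $\Q L$ is decidable with two variables for every $L$ containing~$\psi$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, this holds exactly when $\psi$ belongs to none of $L_1,\dots,L_4$. These four propositional logics are decidable.
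\end{proof}

\section{Conclusion}

Unboundedly many truth values are not the only source of undecidability in restricted languages. The second source is that a propositional axiom has infinitely many predicate instances, which together can identify worlds reached by different routes. This source is invisible on Kripke frames for $L$. Validity on a fixed finite frame translates into classical logic with the same variables and arities, so the predicate logic of the Kripke frame $\K_5$ has decidable monadic and two-variable fragments, whereas the calculus $\Q L_4$ does not.

Theorem~\ref{th:main} determines the maximal undecidable cases, but it does not settle every individual logic. The logics left open are the tabular logics properly contained in $L_4$ that do not satisfy~\eqref{eq:hyp}. Our proof of undecidability uses frames that are as large as $L$ permits, so it need not transfer to weaker tabular logics. We do not know whether any of these has decidable fragments.

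Another question is the complexity of the decidable cases. The algorithm of Theorem~\ref{th:dec} relies on Rabin's theorem, and we have not tried to extract a good bound from it.

\section{Appendix}

The following lemma is a form of the theorem of Dallard, Milani\v{c} and \v{S}torgel~\cite{DMS} that $1$-perfectly orientable graphs of bounded clique number have bounded treewidth. We give a direct proof.

\begin{lemma}\label{lem:graph}
Let $G$ be a directed graph without loops in which every vertex has at most $N$ out-neighbors, and these are pairwise adjacent. Then the treewidth of $G$ is at most $N^2+3N$.
\end{lemma}

\begin{proof}
The hypothesis passes to induced subgraphs. A graph has treewidth at most $w$ if all its finite subgraphs do~\cite{Tho}. So let $G$ be finite. We begin with two observations.

(1) Let $K$ be a strongly connected set of vertices. If $y\notin K$ receives an edge from $K$ and sends none to $K$, then $y$ receives an edge from every vertex of~$K$. Indeed, if $x\to y$ and $x\to x'$ with $x,x'\in K$, then $x'$ and $y$ are adjacent, so $x'\to y$.

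(2) If all strong components have treewidth at most $t$, then $G$ has treewidth at most $t+N$. Indeed, take a strong component $K$ that receives no edge from outside. By~(1), its outside neighbors form a clique of size at most~$N$. By induction, $G-K$ has a suitable decomposition, and the clique lies in one of its bags. Attach to this bag a decomposition of $K$ with the clique added to every bag.

By~(2), it suffices to show that a strongly connected $G$ has treewidth at most $N^2+2N$. We use induction on $N$; the case $N=0$ is trivial. Let $Z$ consist of a vertex $z$ and its out-neighbors, and let $K$ be a strong component of $G-Z$. Let $A$ be the set of vertices that lie in $K$ or send an edge to~$K$. Then $z\notin A$, so some edge $x\to y$ leads from $A$ to its complement. If $x\in K$, then $y$ receives an edge from~$K$. Otherwise $x\to x'$ for some $x'\in K$; then $x'$ and $y$ are adjacent, and again $y$ receives an edge from~$K$. By~(1), $y$ receives an edge from every vertex of $K$, so out-degrees within $K$ are at most $N-1$.

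By the induction hypothesis, each such $K$ has treewidth at most $N^2-1$. By~(2), $G-Z$ has treewidth at most $N^2+N-1$. Adding $Z$ to every bag gives the bound $N^2+2N$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCF} M.~Baaz, A.~Ciabattoni, C.~Ferm\"uller. Monadic fragments of G\"odel logics: decidability and undecidability results. In \emph{LPAR 2007}, LNAI 4790, 77--91. Springer, 2007.

\bibitem{Berger} R.~Berger. The undecidability of the domino problem. \emph{Memoirs of the AMS}, 66, 1966.

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel, Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{CMRT} X.~Caicedo, G.~Metcalfe, R.~Rodr\'iguez, O.~Tuyt. One-variable fragments of intermediate logics over linear frames. \emph{Information and Computation}, 287, 2022.

\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs, II: infinite graphs of bounded width. \emph{Mathematical Systems Theory}, 21:187--221, 1989.

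\bibitem{DMS} C.~Dallard, M.~Milani\v{c}, K.~\v{S}torgel. Treewidth versus clique number. I. Graph classes with a forbidden structure. \emph{SIAM Journal on Discrete Mathematics}, 35:2618--2646, 2021.

\bibitem{GShS} D.~Gabbay, V.~Shehtman, D.~Skvortsov. \emph{Quantification in Nonclassical Logic}, Volume~1. Elsevier, 2009.

\bibitem{Ghi} S.~Ghilardi. Incompleteness results in Kripke semantics. \emph{Journal of Symbolic Logic}, 56:517--538, 1991.

\bibitem{GO} E.~Gr\"adel, M.~Otto. On logics with two variables. \emph{Theoretical Computer Science}, 224:73--113, 1999.

\bibitem{GK} Yu.~Gurevich, I.~Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Mathematical Journal}, 13:319--321, 1972.

\bibitem{KKZ} R.~Kontchakov, A.~Kurucz, M.~Zakharyaschev. Undecidability of first-order intuitionistic and modal logics with two variables. \emph{Bulletin of Symbolic Logic}, 11:428--438, 2005.

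\bibitem{Mak} L.~Maksimova. Pretabular superintuitionist logic. \emph{Algebra and Logic}, 11:308--314, 1972.

\bibitem{MMO} S.~Maslov, G.~Mints, V.~Orevkov. Unsolvability in the constructive predicate calculus of certain classes of formulas containing only monadic predicate variables. \emph{Soviet Mathematics Doklady}, 6:918--920, 1965.

\bibitem{Rinsep} M.~Rybakov. Recursive inseparability of classical theories of a binary predicate and non-classical logics of a unary predicate. arXiv:2505.00524, 2025.

\bibitem{Rlin} M.~Rybakov. Superintuitionistic predicate logics of linear frames: undecidability with two individual variables. arXiv:2505.00531, 2025.

\bibitem{RS19} M.~Rybakov, D.~Shkatov. Undecidability of first-order modal and intuitionistic logics with two variables and one monadic predicate letter. \emph{Studia Logica}, 107:695--717, 2019.

\bibitem{RS23} M.~Rybakov, D.~Shkatov. The Kripke trick and decidability of monadic fragments of modal and superintuitionistic predicate logics (in Russian). arXiv:2307.02805, 2023.

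\bibitem{Tho} C.~Thomassen. Configurations in graphs of large minimum degree, connectivity, or chromatic number. \emph{Annals of the New York Academy of Sciences}, 555:402--412, 1989.

\end{thebibliography}

\end{document}
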